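# Spurious Out-of-Sample Predictability: The Clark–West Test Has Asymptotic Size One with Persistent Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle whether the test of Clark and West (2007) remains valid when a regression on a nearly integrated predictor is compared with the historical mean. For every nonzero correlation between the innovations of the target and of the predictor, its asymptotic size over sample splits is one, under both rolling and recursive estimation. The cause is a bias term that vanishes under conventional stationary asymptotics. We compute its mean exactly and prove that it is positive at every degree of persistence. For rolling windows we also find the sharp boundary at which the distortion appears. A simple recentring restores standard normal inference in long evaluation samples.

**Keywords:** *Forecast Encompassing, Nested Models, Persistent Predictors*

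## 1 Introduction

Out-of-sample evidence is often the deciding criterion for whether a variable has predictive content. In the equity premium literature, a regression on a valuation ratio is expected to beat the historical mean (Welch and Goyal, 2008; Rapach, Strauss and Zhou, 2010). The two models are nested, and the comparison is usually made with the adjusted mean square error statistic of Clark and West (2006, 2007), henceforth CW. This coincides with the encompassing statistic of Harvey, Leybourne and Newbold (1998).

For stationary predictors, Clark and McCracken (2001) derived the null distribution of the statistic. From its simulated quantiles, Clark and West (2007) argued that normal critical values give a slightly conservative test. Valuation ratios, however, have roots close to one, and their innovations are strongly correlated with returns. These two features invalidate the in-sample $t$-test (Cavanagh, Elliott and Stock, 1995; Stambaugh, 1999; Campbell and Yogo, 2006). As Pitarakis (2025) points out, the theory behind the conventional nested tests excludes such predictors.

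Several studies come close to the question. Rossi (2005) treats local-to-unity data when the forecast horizon is a fraction of the sample. Rogoff and Stavrakeva (2008) give bootstrap evidence that CW can be oversized in exchange rate models. Ing (2001) and Hansen (2010) study mean square prediction errors at and near a unit root. Pitarakis (2023, 2025) constructs different statistics that are robust to persistence, at the price of a slower rate of local power. To our knowledge, it has remained open whether CW itself keeps its level, even approximately.

Our main contribution is to show that it does not. With a persistent predictor, the estimation error of the *benchmark* stays in the limit. It is correlated with the difference between the two forecasts, and this pushes the statistic towards rejection whatever the sign of the innovation correlation $\delta$. With a rolling window of length $R$, $P$ forecasts and autoregressive root $\rho$, the limiting statistic is shifted by an amount of exact order

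$$\frac{\delta^2\sqrt{P/R}}{\{1+R(1-\rho)\}^2}.$$

A longer evaluation sample therefore makes a false rejection more likely. The rejection probability tends to one even in designs where the in-sample $t$-test becomes exact. We also show that changing one term of the statistic removes the shift.

As for notation, $\|\xi\|_k=(\mathbb E|\xi|^k)^{1/k}$. The symbols $\to_p$, $\to_d$ and $\Rightarrow$ denote convergence in probability, in distribution and as processes. We write $\lesssim$ for an inequality up to a constant that does not depend on the parameters $(\pi,a,\delta)$ defined below, and $\asymp$ when it holds in both directions.

## 2 Econometric Setup & Tests

For $t=1,\dots,T$, let

$$y_t=\mu+\beta x_{t-1}+u_t,\qquad x_t-\mu_x=\rho(x_{t-1}-\mu_x)+w_t. \tag{2.1}$$

We work under the null hypothesis $\beta=0$ throughout, and split the sample as $T=R+P$. At each origin $t=R,\dots,T-1$, the forecaster uses the pairs $(x_{i-1},y_i)$ with $t-R<i\le t$ (*rolling*) or $1\le i\le t$ (*recursive*). Let $\bar x_t$, $\bar y_t$ and $\widehat\beta_t$ be the means and the least squares slope in that window, with $\widehat\beta_t=0$ if the slope is undefined.

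The restricted forecast is $\bar y_t$. The unrestricted forecast is $\bar y_t+h_t$, where $h_t=\widehat\beta_t(x_t-\bar x_t)$. The adjusted loss differential equals $2d_t$, where $d_t=(y_{t+1}-\bar y_t)h_t$, and the test rejects for large values of

$$CW=\frac{\sum_{t=R}^{T-1}d_t}{\big\{\sum_{t=R}^{T-1}(d_t-\bar d)^2\big\}^{1/2}}. \tag{2.2}$$

**A.1 (Innovations)**

i) $\{(u_t,w_t)\}_{t\in\mathbb Z}$ is a strictly stationary and ergodic martingale difference sequence with finite, positive variances.

ii) The correlation of $u_t$ and $w_t$ is $\delta\in(-1,1)$.

**A.2 (Persistence and Sample Split)**

i) $\rho=1-a/R$ with $a\ge0$. If $a>0$, then $x_t$ is the stationary solution of (2.1). If $a=0$, then $x_0$ is arbitrary.

ii) $P=\lfloor\pi R\rfloor$ with $\pi\in(0,\infty)$.

A.1 allows conditional heteroskedasticity. A.2 measures persistence relative to the first estimation window. The usual parameterization $\rho=1-c/T$ corresponds to $a=c/(1+\pi)$.

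### 2.1 The Null Distribution

Let $W$ and $W^\perp$ be independent standard Brownian motions, and put $U=\delta W+\sqrt{1-\delta^2}\,W^\perp$. For $a>0$, let $J$ be the stationary solution of $dJ=-aJ\,ds+dW$, independent of $W^\perp$. For $a=0$, let $J=W$.

The limiting window is $I_s=[s-1,s]$ or $I_s=[0,s]$. With $\bar J_s$ the average of $J$ over $I_s$, define

$$\bar U(s)=\frac1{|I_s|}\int_{I_s}dU,\qquad H(s)=\{J(s)-\bar J_s\}\,\frac{\int_{I_s}J\,dU-\bar J_s\int_{I_s}dU}{\int_{I_s}\{J(r)-\bar J_s\}^2dr}.$$

**Proposition 1.** *Under A.1–A.2, as $R\to\infty$, $CW\to_d Z=(M+B)/\sqrt V$, where*

$$M=\int_1^{1+\pi}H\,dU,\qquad B=-\int_1^{1+\pi}\bar UH\,ds,\qquad V=\int_1^{1+\pi}H^2ds.$$

**Proof:** Supplement (Section S2).

The ratio $M/\sqrt V$ is a self-normalized martingale, as in the stationary theory. The new term is $B$. For a weakly dependent predictor, $x_t-\bar x_t$ changes sign so often that $\sum_t(\bar y_t-\mu)h_t$ averages out. Under A.2 it does not.

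### 2.2 The Bias of the Adjustment

Let $v(a,\delta)=\mathbb EH(1)^2$. For $\lambda\ge0$, with values at zero defined by continuity, put

$$b=\frac a2,\quad \gamma=\frac{b^2}{1+b},\quad C=\lambda\coth\lambda,\quad G=\frac{\lambda^2}{C-1},\quad Q=(1+b)G-bC-1,$$

$$K(\lambda)=\frac{\lambda}{\sinh\lambda}\left\{\frac{G}{(C+b)(G+\gamma)}\right\}^{1/2},\qquad f(\lambda)=\frac{\lambda K(\lambda)\,Q}{(C+b)(G+\gamma)}.$$

**Theorem 1.** *For every $a\ge0$ we have $-\mathbb E[\bar U(1)H(1)]=\delta^2m(a)$, where*

$$m(a)=\frac{1}{(1+b)K(b)}\left[\int_b^\infty f(\lambda)\,d\lambda-f(b)\left\{1+\frac1{Q(b)}\right\}\right]. \tag{2.3}$$

*The function $m$ is continuous and strictly positive on $[0,\infty)$, and $a^2m(a)\to2$ as $a\to\infty$. In particular, $m(a)\asymp(1+a)^{-2}$.*

**Proof:** Supplement (Section S3.2).

By stationarity and Brownian scaling, the numerator of $Z$ has mean

$$\pi\delta^2m(a)\quad\text{(rolling)},\qquad \delta^2\int_1^{1+\pi}\frac{m(as)}{s}\,ds\quad\text{(recursive)}.$$

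The CW adjustment is meant to make this mean zero. It is positive in every design with $\delta\ne0$.

To see the mechanism, take $\delta>0$. A run of positive shocks raises both $\bar y_t$ and $x_t-\bar x_t$. Because $\widehat\beta_t$ is biased downwards, $h_t$ then tends to be negative, and so it offsets the error in $\bar y_t$. The test reads this offset as predictability. Replacing $x_t$ by $-x_t$ changes the sign of $\delta$ and leaves the forecasts unchanged, so the same happens for $\delta<0$.

### 2.3 The Size of the Test

Theorems 2–4 describe the limit variables along sequences of parameter values with $\pi\to\infty$.

#### 2.3.1 Rolling Windows

**Theorem 2.** *Under the rolling scheme, consider any sequence of values $(\pi,a,\delta)$ with $\pi\to\infty$.*

*(i)* $\;Z=\delta^2m(a)\sqrt{\pi/v(a,\delta)}+O_p(1)$*, and $v(a,\delta)\asymp1$.*

*(ii)* $\;Z\to_p+\infty$ *if and only if $\delta^2\sqrt\pi/(1+a)^2\to\infty$.*

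*(iii) If $a\to\infty$ and $2\delta^2\sqrt\pi/a^2\to\Delta\in[0,\infty)$, then $Z\to_d\mathcal N(\Delta,1)$.*

**Proof:** Supplement (Section S4.2).

Part (iii) gives the whole transition from the nominal level to certain rejection. Theorem 2 takes $R\to\infty$ before $\pi\to\infty$. For Gaussian innovations we can also take the two limits together.

**Proposition 2.** *Let the innovations be i.i.d. Gaussian, let A.1 and A.2 i) hold with $a$ and $\delta$ fixed, and use the rolling scheme. If $R\to\infty$ and $P/R\to\infty$ at any rate, then*

$$\frac{CW}{\sqrt{P/R}}\to_p\frac{\delta^2m(a)}{\sqrt{v(a,\delta)}}.$$

**Proof:** Supplement (Section S4.3).

#### 2.3.2 Recursive Windows

**Theorem 3.** *Under the recursive scheme, fix $c\ge0$ and $\delta$, and let $a=c/(1+\pi)$. As $\pi\to\infty$,*

$$Z=\delta^2m(0)\sqrt{\frac{\log(1+\pi)}{v(0,\delta)}}+O_p(1).$$

**Proof:** Supplement (Section S4.2).

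The divergence is slower than under rolling estimation, but the conclusion about size is the same.

**Corollary 1.** *Let A.1–A.2 hold with $\delta\neq0$. For every critical value $z$,*

$$\lim_{\pi\to\infty}\ \liminf_{R\to\infty}\ \mathbb P(CW>z)=1.$$

*This holds under both schemes if $a=c/(1+\pi)$ with $c\ge0$ fixed. Under the rolling scheme it also holds for every fixed $a\ge0$.*

**Proof:** By Proposition 1 the inner limit is at least $\mathbb P(Z>z)$, which tends to one by Theorems 1–3. ∎

**Remark 1.** The nonstandard critical values of Clark and McCracken (2001) do not help. Put $\ell=\pi$ under the rolling scheme and $\ell=\log(1+\pi)$ under the recursive one. Their null limit for (2.2) is a centred martingale with variance $\ell$, divided by the square root of its quadratic variation, which is $\ell\{1+o_p(1)\}$. Its quantiles therefore stay bounded.

Their ENC-NEW statistic has the martingale itself as its null limit, so its critical values are $O(\sqrt\ell)$. Here that statistic converges to $M+B$, which is positive and of order $\ell$ by Section S4.2. Corollary 1 thus extends to both tests.

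**Remark 2.** The full-sample $t$-ratio for $\beta$ has local parameter $a(1+\pi)$, and its limit approaches $\mathcal N(0,1)$ as this parameter grows. For fixed $a>0$ and $\pi\to\infty$, the in-sample test therefore attains its nominal level, while the rolling CW test rejects with probability tending to one.

### 2.4 A Recentred Test

The bias arises because $\bar y_t$ and $h_t$ are computed from the same window. Let $\bar y=T^{-1}\sum_{t=1}^Ty_t$, and define $CW^*$ by (2.2) with $d_t$ replaced by

$$d_t^*=(y_{t+1}-\bar y)\,h_t.$$

The forecasts are unchanged and still use only past data. The full-sample mean enters only their evaluation.

**Theorem 4.** *Under A.1–A.2, as $R\to\infty$,*

$$CW^*\to_d Z^*=\frac1{\sqrt V}\left\{M-\frac{U(1+\pi)}{1+\pi}\int_1^{1+\pi}H\,ds\right\}.$$

*As $\pi\to\infty$, $Z^*\to_d\mathcal N(0,1)$. Under the rolling scheme this holds uniformly over $a\ge0$ and $|\delta|<1$. Under the recursive scheme it holds in the setting of Theorem 3.*

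**Proof:** Supplement (Sections S2 and S4.2).

Theorem 4 concerns long evaluation samples. We do not claim that $CW^*$ has exact size at a fixed $\pi$, and we do not study its power.

## 3 Numerical Summary

The figures in this section are numerical approximations, and no proof depends on them. Quadrature of (2.3) gives the following values.

| $a=R(1-\rho)$ | 0 | 1 | 2 | 6 |
|---|---|---|---|---|
| $m(a)$ | 0.95 | 0.42 | 0.20 | 0.03 |

The bias decays quickly. A simulation with $\rho=0.95$ and $R=120$ has $a=6$ and would barely reveal it.

Near a unit root the bias is large. The method of Section S3.2 gives $v(0,\delta)\approx2+1.91\delta^2$. For $a=0$ and $\delta=-0.95$, the leading term in Theorem 2 is then about $0.45\sqrt\pi$. A five-year window in ninety years of data gives about $1.8$, which exceeds the 5% critical value. Under the recursive scheme with $\pi=4$, the leading term is about $0.6$.

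## 4 Conclusion

When a nearly integrated and endogenous predictor is compared with the historical mean, the Clark–West adjustment is biased towards rejection, and the test has asymptotic size one over sample splits. For rolling windows, the distortion is governed by $\delta^2\sqrt{P/R}/\{1+R(1-\rho)\}^2$. Centring the target at its full-sample mean removes it in long evaluation samples. The sign and size of the bias with several persistent predictors remain to be determined.

# Mathematical Supplement

## S1 Notation and Cited Results

Besides the martingale functional central limit theorem and Girsanov's theorem, we use four standard results.

**(R1)** (Kurtz and Protter, 1991, Theorem 2.2.) Let $U_R$ be martingales with $\sup_R\mathbb E[U_R]_s<\infty$ for each $s$, and let $H_R$ be adapted and càdlàg. If $(H_R,U_R)\Rightarrow(H,U)$ with a continuous limit, then $\int H_R(s-)\,dU_R\Rightarrow\int H\,dU$ jointly with them.

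**(R2)** (Janson, 1997, Theorem 5.10.) For polynomials of degree at most two in a Gaussian family, and their $L^2$ limits, each $L^k$ norm is bounded by a constant, depending only on $k$, times the $L^2$ norm.

**(R3)** (Kolmogorov and Rozanov, 1960.) The maximal correlation between square integrable functions of two jointly Gaussian families equals the maximal correlation between their linear spans.

**(R4)** (From the Dambis–Dubins–Schwarz theorem.) If continuous martingales start at zero and their terminal quadratic variations converge in probability to one, then their terminal values converge in distribution to $\mathcal N(0,1)$.

Let $\mathcal F_s$ be generated by $J(0)$ and by $(W,W^\perp)$ up to time $s$. On the window $[0,1]$, write $\bar J=\bar J_1$ and

$$X=J-\bar J,\quad S=\int_0^1X^2dr,\quad Y=\int_0^1J\,dU-\bar JU(1),\quad p=X(1)+X(0),\quad q=X(1)-X(0).$$

Then $H(1)=X(1)Y/S$. Since $dW=dJ+aJ\,dr$, Itô's formula gives

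$$Y=\delta Y_W+\sqrt{1-\delta^2}\int_0^1X\,dW^\perp,\qquad Y_W=\frac{pq-1}2+aS,\qquad W(1)=q+a\bar J. \tag{S.1}$$

For $a>0$, $J$ has covariance $e^{-a|r-r'|}/(2a)$, and hence

$$\mathrm{Var}(a\bar J)\le\min(1,a/2). \tag{S.2}$$

## S2 The Null Distribution

**Proof of Proposition 1 and of the first claim of Theorem 4.** By invariance we take $\mu=\mu_x=0$ and unit innovation variances, and also $x_0=0$ if $a=0$. Put

$$U_R(s)=R^{-1/2}\sum_{1\le i\le Rs}u_i,\qquad J_R(s)=R^{-1/2}x_{\lfloor Rs\rfloor}.$$

The functional central limit theorem and summation by parts give $(U_R,J_R)\Rightarrow(U,J)$, as in Phillips (1987). When $a>0$, apply this argument on $[-k,1+\pi]$ and let $k\to\infty$. The shocks before time $-kR$ contribute a variance of $O(e^{-2ak})$ to $J_R(0)$. By (R1), $\int J_R(s-)dU_R$ converges jointly with $(U_R,J_R)$.

The denominator of $H(s)$ is continuous and positive on $[1,1+\pi]$ almost surely. The continuous mapping theorem therefore gives the joint convergence of $H_R(s)=\sqrt R\,h_{\lfloor Rs\rfloor}$ and $\bar U_R(s)=\sqrt R\,\bar y_{\lfloor Rs\rfloor}$ to $H$ and $\bar U$. A second use of (R1) yields

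$$\sum_td_t=\int_1^{T/R}H_R(s-)\,dU_R-\int_1^{T/R}\bar U_RH_R\,ds\ \to_d\ M+B.$$

By the ergodic theorem, $[U_R]_s\to_ps$ uniformly on compact sets. Since $H$ is continuous, $\sum_th_t^2u_{t+1}^2=\int H_R^2(s-)\,d[U_R]$ converges jointly to $V$. Also $\sum_th_t^2\bar y_t^2=O_p(R^{-1})$, so $\sum_td_t^2$ has the same limit. Finally, $P\bar d^{\,2}=O_p(P^{-1})$.

For $CW^*$ the argument is the same, with $\sqrt R\,\bar y\to_dU(1+\pi)/(1+\pi)$ in place of $\bar U_R$. ∎

## S3 Theoretical Results I: A Single Window

### S3.1 Moment Bounds

**Lemma 1.** *(i) For every $k<\infty$, the $L^k$ norms of $(1+a)^{1/2}X(1)$, $(1+a)^{1/2}Y$, $\{(1+a)S\}^{-1}$ and $H(1)$ are bounded uniformly in $(a,\delta)$.*

*(ii) Let $a\to\infty$ and $\eta=a^{-1/2}$. Uniformly in $\delta$, $v(a,\delta)\to1$ and $\|\mathbb E[U(1)H(1)\mid\mathcal F_{1-\eta}]\|_2\to0$.*

*(iii) We have $v(a,\delta)\asymp1$, and $\mathbb E[W(1)X(1)Y_W/S]$ is continuous in $a\ge0$.*

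**Proof.** (i) The variables $X$ and $Y$ do not change if $J$ is replaced by $J-J(0)$. Use $\mathrm{Var}\{J(r)-J(0)\}\le1$ for $a\le1$ and $\mathrm{Var}\,J(r)=1/(2a)$ for $a>1$. The first two bounds then follow from the Itô isometry and (R2).

For the third, fix an integer $n_0>2k$ and let $n=n_0+\lceil a\rceil$. Let $\phi$ equal $1$ on $[0,1/2)$, $-1$ on $[1/2,1)$ and $0$ elsewhere. The functions $\phi_j(r)=\sqrt n\,\phi(nr-j+1)$, $j=1,\dots,n$, are orthonormal and integrate to zero. Bessel's inequality gives $S\ge\sum_j(\int\phi_jJ\,dr)^2$.

Given $\mathcal F_{(j-1)/n}$, the $j$th integral is normal with variance

$$n^{-2}\int_0^1\Big\{\int_s^1\phi(r)e^{-(a/n)(r-s)}dr\Big\}^2ds\ \ge\ c_0n^{-2}.$$

Here $c_0>0$ is the minimum of the outer integral over $a/n\in[0,1]$.

A normal variable $\xi$ with variance $\sigma^2$ and any mean satisfies $\mathbb Ee^{-t\xi^2}\le(1+2t\sigma^2)^{-1/2}$. Successive conditioning gives

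$$\mathbb Ee^{-tnS}\le(1+2c_0t/n)^{-n/2}\le(1+2c_0t/n_0)^{-n_0/2}.$$

Hence $\mathbb E(nS)^{-k}=\Gamma(k)^{-1}\int_0^\infty t^{k-1}\mathbb Ee^{-tnS}dt$ is uniformly bounded, and $n\asymp1+a$. The bound for $H(1)$ follows from Hölder's inequality.

(ii) We have $\mathrm{Var}(2a\int_0^1J^2dr)\le2/a$. Together with (S.2), this gives $2aS\to_p1$. By (i), $(2aS)^{-1}\to1$ in every $L^k$.

Put $Y_\eta=\sqrt{2a}\int_0^{1-\eta}J\,dU$. By (S.2) and (R2), with errors that vanish in every $L^k$,

$$H(1)=Y_\eta\sqrt{2a}\,J(1)+o(1),\qquad U(1)H(1)=U(1-\eta)\,Y_\eta\sqrt{2a}\,J(1)+o(1).$$

Given $\mathcal F_{1-\eta}$, the variable $\sqrt{2a}J(1)$ has mean $e^{-\sqrt a}\sqrt{2a}J(1-\eta)$ and variance $1-e^{-2\sqrt a}$. Since $\mathbb EY_\eta^2=1-\eta$, both claims follow.

(iii) For all $a$ simultaneously, we can write

$$J(r)-J(0)=\frac{e^{-ar}-1}{\sqrt{2a}}\,\xi+\int_0^re^{-a(r-s)}dW(s),$$

where $\xi$ is an independent standard normal variable and the first term is zero at $a=0$. Thus $X(1)$, $S$ and $Y_W$ are continuous in probability in $a\ge0$. The bounds in (i) also hold at $\delta=1$, by the same proof, and they give uniform integrability. This proves the continuity claim.

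By (S.1),

$$v(a,\delta)=\delta^2\,\mathbb E\{X(1)Y_W/S\}^2+(1-\delta^2)\,\mathbb E\{X(1)^2/S\}.$$

Both expectations are positive, and they are continuous in $a$ for the same reason. Together with (ii), this gives $v\asymp1$. ∎

### S3.2 Proof of Theorem 1

We use a change of measure and a Laplace integral for the reciprocal of a quadratic form. Both devices are classical (Sawa, 1972; Tanaka, 1996).

**Step 1: reduction.** Given $J$, the variables $W^\perp(1)$ and $\int X\,dW^\perp$ are centred. They are also uncorrelated, because $\int X\,dr=0$. Hence $-\mathbb E[U(1)H(1)]=\delta^2m(a)$ with

$$m(a)=-\mathbb E[W(1)X(1)Y_W/S].$$

This function is continuous by Lemma 1(iii).

Let $a>0$, and take as reference measure a Brownian motion whose starting point has Lebesgue measure. By Girsanov's theorem, the density of $J$ is proportional to

$$\exp\Big[-\frac a2\{J(0)^2+J(1)^2\}-\frac{a^2}2\int_0^1J^2dr\Big]=\exp\Big[-\frac a4\{(p+2\bar J)^2+q^2\}-\frac{a^2}2(S+\bar J^2)\Big].$$

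The reference measure is the product of Lebesgue measure for $\bar J$ and the law of a demeaned Brownian motion for $X$. Completing the square in $\bar J$ gives

$$\bar J\mid X\ \sim\ \mathcal N\Big(-\frac p{2+a},\ \frac1{a(2+a)}\Big). \tag{S.3}$$

It also shows that the density of $X$ relative to the demeaned Brownian motion is proportional to

$$\exp\{-2b^2S-bq^2/2-\gamma p^2/2\}. \tag{S.4}$$

By (S.1) and (S.3), $\mathbb E[W(1)\mid X]=q-bp/(1+b)$. This identity and (S.4) also hold for $a=0$.

Time reversal preserves the law of $X$, fixes $(p,S)$ and changes the sign of $q$. Insert $X(1)=(p+q)/2$ and (S.1) into $m(a)$, and drop the terms that are odd in $q$. The result is

$$(1+b)m(a)=\mathbb E\Big[\frac{(1+b)q^2-bp^2-p^2q^2}{4S}\Big]-b\,\mathbb E\big[(1+b)q^2-bp^2\big]. \tag{S.5}$$

**Step 2: the integral.** A demeaned Brownian motion has the expansion $\sum_{j\ge1}\sqrt2\,\xi_j\cos(\omega_jr)/\omega_j$. Here $\omega_j$ is the $j$th positive zero of the sine, and the $\xi_j$ are independent standard normal variables. Then $S=\sum_j\xi_j^2/\omega_j^2$. The variable $p$ involves only even $j$, and $q$ only odd $j$.

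The weight $e^{-2\lambda^2S}$ has expectation $(2\lambda/\sinh2\lambda)^{1/2}$. After reweighting by it, $p$ and $q$ are independent centred normal variables with variances

$$\sum_{j\text{ even}}\frac8{\omega_j^2+4\lambda^2}=\frac1G,\qquad\sum_{j\text{ odd}}\frac8{\omega_j^2+4\lambda^2}=\frac1C. \tag{S.6}$$

The further weight $e^{-bq^2/2-\gamma p^2/2}$ changes these variances to $\sigma_p^2=1/(G+\gamma)$ and $\sigma_q^2=1/(C+b)$. It changes the total mass to

$$(2\lambda/\sinh2\lambda)^{1/2}(G\sigma_p^2\,C\sigma_q^2)^{1/2}=K(\lambda).$$

By (S.4), the law of $X$ is the case $\lambda=b$. Under this law, the weight $e^{-2(\lambda^2-b^2)S}$ therefore has mass $K(\lambda)/K(b)$ and produces the variances $\sigma_p^2$ and $\sigma_q^2$. Moreover,

$$\frac1{4S}=\int_b^\infty\lambda e^{-2(\lambda^2-b^2)S}d\lambda,\qquad(1+b)\sigma_q^2-b\sigma_p^2=\sigma_p^2\sigma_q^2(Q+1).$$

Substituting in (S.5) gives (2.3). Fubini's theorem applies by Lemma 1(i).

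**Step 3: elementary bounds.** Put $\theta=(\lambda/\sinh\lambda)^2=C^2-\lambda^2$ and $\varepsilon=G-C-1$. For $\lambda>0$, direct calculation gives

$$\varepsilon=\frac{1-\theta}{C-1},\qquad\lambda C'=C-\theta,\qquad\lambda G'=G(1-\varepsilon),\qquad\lambda\varepsilon'=2\theta-\varepsilon-\varepsilon^2,$$

$$Q=G-1+b+b\varepsilon=C+b+(1+b)\varepsilon.$$

By (S.6), $G$ increases from $G(0)=3$. The formulas above then give

$$G\ge3,\qquad0<\varepsilon\le1,\qquad C\varepsilon=1-\theta+\varepsilon\le2. \tag{S.7}$$

We also have $C\varepsilon\ge1$. This is equivalent to $C\theta\le1$, which is Lazarević's inequality $\lambda\le\sinh\lambda/\cosh^{1/3}\lambda$. It holds because the right side vanishes at zero and has derivative $(2\cosh^{2/3}\lambda+\cosh^{-4/3}\lambda)/3\ge1$. Since $\lambda\le C\le1+\lambda$, we obtain

$$Q(b)\ge C(b)+b+\frac{1+b}{C(b)}\ge2b+1. \tag{S.8}$$

**Step 4: positivity.** If $b=0$, then $f(0)=0$ and $m(0)=\int_0^\infty f\,d\lambda>0$. Let $b>0$. Using $\lambda e^\lambda/\sinh\lambda=C+\lambda$, write

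$$\frac{e^\lambda f(\lambda)}{\sqrt\lambda}=\frac{C+\lambda}{C+b}\cdot\Big(\frac{\lambda}{C+b}\Big)^{1/2}\cdot\frac{Q}{G-1+b}\cdot\Big[\Big(\frac G{G+\gamma}\Big)^{1/2}\frac{G-1+b}{G+\gamma}\Big]. \tag{S.9}$$

We show that this function increases on $\lambda\ge b$. The factor in square brackets increases because $G$ does and $\gamma>\max(0,b-1)$.

Apply $\lambda\,\partial_\lambda\log$ to the other three factors. The first two give

$$\frac{b+\theta}{C+b}-\frac\theta{C+\lambda}\ge\frac b{C+b}\qquad\text{and}\qquad\frac{b+\theta}{2(C+b)}\ge\frac b{2(C+b)}.$$

Since $G/(G-1+b)\le3/2$, the third gives

$$\frac bQ\Big\{2\theta-\varepsilon-\varepsilon^2-\frac{\varepsilon(1-\varepsilon)G}{G-1+b}\Big\}\ge-\frac{b(5\varepsilon-\varepsilon^2)}{2Q}.$$

By $C\ge1$ and (S.7), $Q/(C+b)\ge1+\varepsilon/C\ge1+\varepsilon^2/2$. The three terms therefore sum to at least

$$\frac b{2Q}\Big\{3+\frac32\varepsilon^2-5\varepsilon+\varepsilon^2\Big\}=\frac b{4Q}\{1+5(1-\varepsilon)^2\}>0.$$

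So (S.9) increases, which means that $f(b+t)\ge f(b)e^{-t}(1+t/b)^{1/2}$ for $t\ge0$. Integration by parts and Jensen's inequality give

$$\frac1{f(b)}\int_b^\infty f\,d\lambda\ \ge\ 1+\frac1{2b}\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{1+t/b}}\ \ge\ 1+\frac1{2\sqrt{b(b+1)}}\ >\ 1+\frac1{2b+1}.$$

By (S.8), the bracket in (2.3) is strictly positive.

**Step 5: large $a$.** As $b\to\infty$, uniformly in $\lambda\ge b$, we have $C=\lambda+O(\lambda e^{-2\lambda})$, $\varepsilon=\lambda^{-1}+O(\lambda^{-2})$ and $\gamma=b-1+O(b^{-1})$. Therefore

$$f(\lambda)=2\lambda^2e^{-\lambda}\,\frac{(\lambda+1)^{1/2}(\lambda+b+b/\lambda)}{(\lambda+b)^3}\,\{1+O(b^{-2})\}.$$

It follows that, uniformly in $t\ge0$,

$$\frac{f(b+t)}{f(b)}=e^{-t}\Big\{1+\frac{3t}{2b}+O\Big(\frac{(1+t)^4}{b^2}\Big)\Big\}.$$

Also $1/Q(b)=1/(2b)+O(b^{-2})$, so the bracket in (2.3) equals $f(b)\{b^{-1}+O(b^{-2})\}$. Since $f(b)/K(b)\to1/2$, we conclude that $m(a)\sim1/(2b^2)=2/a^2$. ∎

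## S4 Theoretical Results II: Long Evaluation Samples

### S4.1 Interim Results

**Lemma 2.** *Under the rolling scheme, the variances of $V$, $B$ and $\int_1^{1+\pi}H\,ds$ are $\lesssim\pi$. Moreover, $\mathrm{Var}(B)/\pi\to0$ as $a\to\infty$, uniformly in $(\pi,\delta)$.*

**Proof.** The process $(\bar U(s),H(s))$ is stationary. If $a=0$, its values at distance at least one are independent, and Lemma 1(i) suffices. Let $a>0$.

Let $\mathcal G_s$ be the Gaussian space spanned by the increments of $J$ and $W^\perp$ on $[s-1,s]$. Let $\mathcal G_s^+$ be spanned by $\mathcal G_s$ and $J(s)$. For $t\ge1$, $\xi\in\mathcal G_s^+$ and $\xi'\in\mathcal G_{s+t}^+$, the Markov property gives

$$\mathrm{Corr}(\xi,\xi')=\mathrm{Corr}\{\xi,J(s)\}\;e^{-a(t-1)}\;\mathrm{Corr}\{J(s+t-1),\xi'\}.$$

By (S.3), the value of $J$ at either end of a window has variance $1/\{a(2+a)\}$ given the increments in that window. Its squared multiple correlation with those increments is therefore $a/(2+a)$. By (R3), the maximal correlations at lag $t\ge1$ are at most

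$$\frac a{2+a}\,e^{-a(t-1)}\ \text{ for functions of the }\mathcal G_s,\qquad e^{-a(t-1)}\ \text{ for functions of the }\mathcal G_s^+. \tag{S.10}$$

For a stationary process $F(s)$,

$$\mathrm{Var}\Big(\int_1^{1+\pi}F\,ds\Big)\le2\pi\int_0^\infty|\mathrm{Cov}\{F(1),F(1+t)\}|\,dt. \tag{S.11}$$

This is at most $3\pi\|F(1)\|_2^2$ in the first case of (S.10), and at most $2\pi(1+1/a)\|F(1)\|_2^2$ in the second.

By (S.1), $H(s)$ is a function of $\mathcal G_s$. Lemma 1(i) then gives the bounds for $V$ and $\int H\,ds$. For $B$, write

$$\bar U(s)H(s)=\{\bar U(s)-\delta a\bar J_s\}H(s)+\delta a\bar J_sH(s).$$

The first term is a function of $\mathcal G_s$ with bounded second moment. The second is a function of $\mathcal G_s^+$, and its second moment is $\lesssim\min(1,a)$ by (S.2). Since $(1+1/a)\min(1,a)\le2$, we get $\mathrm{Var}(B)\lesssim\pi$.

Now let $a\to\infty$ and $F=\bar UH$. For each fixed $t>0$, the covariance in (S.11) tends to zero uniformly in $\delta$, by Lemma 1(ii). For $a\ge1$ its absolute value is $\lesssim\min(1,e^{-(t-1)})$ by (S.10). Dominated convergence proves the last claim. ∎

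**Lemma 3.** *Under the recursive scheme with $a=0$, let $L=\log(1+\pi)$. Then $\mathbb EV=Lv(0,\delta)$ and $\mathbb EB=L\delta^2m(0)$, and both variances are $\lesssim L$.*

**Proof.** Let $F(s)$ be $sH(s)^2$ or $-s\bar U(s)H(s)$, so that $V$ or $B$ equals $\int_1^{1+\pi}F(s)\,ds/s$. By Brownian scaling, $F(e^t)$ is stationary in $t$. This gives the means.

Fix $\eta\in(0,1)$. Replace $(W,W^\perp)$ on $[0,\eta]$ by an independent copy, and keep the later increments. Let $\widetilde F(1)$ be the resulting value of $F(1)$. It is independent of $F(\eta)$.

The replacement changes each $W(r)$ and $U(r)$ by at most $\sqrt{2\eta}$ in $L^2$. By the Itô isometry and (R2), it changes $U(1)$, $X(1)$, $Y$ and $S$ by $\lesssim\sqrt\eta$ in every $L^k$. Lemma 1(i) applies to both versions, so Hölder's inequality gives $\|F(1)-\widetilde F(1)\|_2\lesssim\sqrt\eta$.

Hence $|\mathrm{Cov}\{F(\eta),F(1)\}|\lesssim\sqrt\eta$. The autocovariance of $F(e^t)$ is thus $\lesssim e^{-|t|/2}$ in absolute value, and the variance bounds follow. ∎

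### S4.2 Main Results

**Proof of Theorem 2.** Write $v=v(a,\delta)$. By Theorem 1, Lemma 2 and $\mathbb EM^2=\pi v$,

$$V=\pi v+O_p(\sqrt\pi),\qquad B=\pi\delta^2m(a)+O_p(\sqrt\pi),\qquad M=O_p(\sqrt\pi). \tag{S.12}$$

Since $m$ is bounded and $v\asymp1$, part (i) follows. Part (ii) follows from (i) and $m(a)\asymp(1+a)^{-2}$.

For (iii), (S.12) and (R4) give $M/\sqrt V\to_d\mathcal N(0,1)$. By Lemma 1(ii), $V/\pi\to_p1$. By the last claim of Lemma 2 and Theorem 1,

$$B/\sqrt\pi=\sqrt\pi\,\delta^2m(a)+o_p(1)\to_p\Delta.\qquad∎$$

**Proof of Theorem 3.** For $c=0$, Lemma 3 gives

$$V=Lv(0,\delta)+O_p(\sqrt L),\qquad B=L\delta^2m(0)+O_p(\sqrt L),\qquad M=O_p(\sqrt L), \tag{S.13}$$

and the claim follows.

For $c>0$, rescale time by $1+\pi$. Then $(M,B,V)$ is a functional of $(U,J-J(0))$ on $[0,1]$, where $J$ now has parameter $c$. The law of this pair does not depend on $\pi$.

Given $J(0)$, the pair is a Brownian motion with nonsingular covariance matrix, plus the drift $(0,-cJ)$, which is square integrable almost surely. By Girsanov's theorem its law is absolutely continuous with respect to the law for $c=0$. The stochastic integrals agree under the two laws, being limits in probability of Riemann sums. A fixed absolutely continuous change of measure preserves boundedness in probability, so (S.13) holds for $c$ as well. ∎

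**Proof of the second claim of Theorem 4.** In both settings, $M/\sqrt V\to_d\mathcal N(0,1)$ by (R4) and (S.12) or (S.13). Also $V\to_p\infty$ and $U(1+\pi)/(1+\pi)=O_p(\pi^{-1/2})$. It remains to show that $\int_1^{1+\pi}H\,ds=O_p(\sqrt\pi)$.

Under the rolling scheme, $H$ changes sign when $(U,J)$ does, so it has mean zero. Lemma 2 gives the bound along every parameter sequence, and this yields the stated uniformity.

Under the recursive scheme with $c=0$, we have $\|H(s)\|_2=\{v(0,\delta)/s\}^{1/2}$, and Minkowski's inequality gives the bound. The change of measure in the proof of Theorem 3 extends it to $c>0$. ∎

### S4.3 Joint Limits

**Proof of Proposition 2.** Normalize as in Section S2. The proof of Lemma 1(i) applies with sums in place of integrals. Take $n$ disjoint blocks of $2\lfloor R/(2n)\rfloor$ observations in the window, and use the contrast between the two halves of each block. After scaling, the conditional variances converge to the positive values in that proof. Hence, for each $k$, $\|\sqrt R\,h_t\|_k$ is bounded for large $R$.

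Cut the evaluation sample into blocks of $R$ consecutive origins. Let $\xi_i$ and $\zeta_i$ be the sums of $d_t$ and of $d_t^2$ over block $i$. These form a stationary sequence. They are bounded in $L^2$: use orthogonality for $\sum_th_tu_{t+1}$ and Minkowski's inequality for the other sums. The same bounds hold for the last, incomplete block.

Section S2 with $\pi=1$, together with uniform integrability, gives $\mathbb E\xi_1\to\delta^2m(a)$ and $\mathbb E\zeta_1\to v(a,\delta)$.

Consider two blocks at distance $j\ge2$. They are independent if $a=0$. If $a>0$, (R3) and the Markov property bound their maximal correlation by $\rho^{(j-2)R}\le e^{-a(j-2)}$. Chebyshev's inequality now gives

$$\frac RP\sum_td_t\to_p\delta^2m(a),\qquad\frac RP\sum_td_t^2\to_pv(a,\delta).$$

Finally, $P\bar d^{\,2}=O_p(P/R^2)=o_p(P/R)$, and the result follows from (2.2). ∎
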